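\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Hodograph solutions of the generalized dKP equation\\ from the dKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any solution of the ordinary dKP hierarchy, restricted to a characteristic submanifold of its space of times, solves the generalized dKP (Manakov--Santini) equation. In codimension $m$ these submanifolds are given by $m$ explicit hodograph equations. They produce exactly the solutions for which $L^m\{L,M\}$ is a polynomial, with no restriction on the Lax function $L$. Every local holomorphic solution of the Manakov--Santini equation is a limit of such solutions at a geometric rate, and is itself a hodograph transform of a dKP solution with infinitely many times.
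\end{abstract}

\section{Introduction}

The system
\begin{equation}\label{MS}
\begin{aligned}
u_{xt}&=u_{yy}+(uu_x)_x+v_xu_{xy}-v_yu_{xx},\\
v_{xt}&=v_{yy}+uv_{xx}+v_xv_{xy}-v_yv_{xx}
\end{aligned}
\end{equation}
was introduced by Manakov and Santini \cite{MS06,MS07}, and is also called the \emph{generalized dKP} (GdKP) \emph{equation}. It is a local normal form for three-dimensional Lorentzian Einstein--Weyl geometry \cite{DFK}. Its hierarchy \cite{BDM} is written for a Lax function $L$ and an Orlov function $M$. The ordinary dKP hierarchy is the special case in which $J=\{L,M\}$ equals $1$.

Exact solutions of (\ref{MS}) have mostly come from hydrodynamic reductions. Chang and Chen \cite{CC} added one field to the dKdV, dBoussinesq, Zakharov and waterbag Lax functions, and computed the first few polynomial hodograph solutions in each case. Pavlov, Chang and Chen \cite{PCC} then found reductions of the whole hierarchy with any number of Riemann invariants, which are branch points or marked points of $L$, and applied Tsarev's method to them. These solutions depend on functions of one variable only, and for all of them $L_x/L_p$ is rational in $p$. Reductions which remain $(2+1)$-dimensional were studied by Bogdanov \cite{B10,B21}. In one such class, $J$ is a product of powers of linear factors in $p$, up to a function of $L$.

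Our purpose is to free the hodograph method from the assumption of finitely many components. Let $U(T_0,T_1,\dots)$ be the potential of \emph{any} solution of the dKP hierarchy. We prove that on a characteristic submanifold of codimension $m$ the substitution
\begin{equation}\label{main}
u=U,\qquad v=T_{m-1},\qquad (x,y,t)=(T_m,T_{m+1},T_{m+2})
\end{equation}
gives a solution of (\ref{MS}). This accounts for every holomorphic solution with $(L^mJ)_-=0$, a class whose Cauchy data contain an arbitrary function of \emph{two} variables. All solutions of the systems of \cite{CC} lie in the case $m=1$. As $m\to\infty$ the construction reaches every local holomorphic solution of (\ref{MS}).

Several ingredients are borrowed. The Riemann--Hilbert problem of section 2 is the dressing scheme of \cite{TT,BDM}. The condition $(L^mJ)_-=0$ is Bogdanov's ansatz \cite{B21} with positive integer exponents. Characteristic hypersurfaces are the $\alpha$-manifolds of \cite{FK}. Cutting a family of rational curves down to an Einstein--Weyl space by tangency conditions is a twistor idea, developed in \cite{DGM}. Restrictions of the dispersive KP hierarchy to submanifolds of times appear in \cite{KMM}. To our knowledge the correspondence (\ref{main}), its converse, and the completeness theorems are new.

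The plan is the following. Section 2 recalls the hierarchy and solves its Cauchy problem. In section 3 we prove (\ref{main}) and its converse. In section 4 we find all characteristic submanifolds from hodograph equations, and solve the four examples of \cite{CC} in closed form. Section 5 treats the general solution, and section 6 contains some final comments.

\section{Generalized dKP hierarchy}

We number the times as in \cite{B10}: $t_0=x$, $t_1=y$, $t_2=t$ and $\pa_n=\pa/\pa t_n$. The variables $y,t$ of \cite{CC} are our $y/2,t/3$. The GdKP hierarchy for the series
\begin{equation}\label{LM}
L=p+\sum_{n\ge1}u_np^{-n},\qquad M=\sum_{n\ge0}t_nL^n+\sum_{n\ge1}v_nL^{-n}
\end{equation}
consists of the Lax--Sato equations
\begin{equation}\label{LS}
\pa_n\psi=A_n\psi_x-B_n\psi_p,\qquad A_n=\Big(\frac{L^nL_p}{J}\Big)_+,\quad B_n=\Big(\frac{L^nL_x}{J}\Big)_+,
\end{equation}
for $\psi=L,M$. Here $J=\{L,M\}=L_pM_x-L_xM_p$, and $(\cdot)_+$, $(\cdot)_-$ keep the nonnegative and the negative powers of $p$. The polynomial $A_n$ is monic of degree $n$. With $u=u_1$ and $v=v_1$,
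\[
A_1=p-v_x,\quad B_1=u_x,\quad A_2=p^2-v_xp+u-v_y,\quad B_2=u_xp+u_y,
\]
and the flows $n=1,2$ imply (\ref{MS}) \cite{BDM,B10}. In the dKP case $J=1$ one has $A_n=\Omega_n'(p)$, where $\Omega_n=(L^{n+1})_+/(n+1)$.

We write $\la$ for $L$ when it is used as the independent variable instead of $p$. Then
\begin{equation}\label{fixed}
J=L_p\,\pa_xM|_\la,\qquad \pa_nM|_\la=A_n\,\pa_xM|_\la .
\end{equation}
Hence $\pa_nu_k$ and $\pa_nv_k$ are polynomials in the $u_j$, $v_j$ and their $x$-derivatives. If $u_j$, $v_j$, $\pa_x$ have weights $j+1$, $j$, $0$, then $\pa_n$ raises the weight by $n$. In particular, a holomorphic solution is determined by its values at $t_1=t_2=\dots=0$.

The following standard observation will be used repeatedly.

\begin{lemma}\label{recog}
If series of the form (\ref{LM}) satisfy $\pa_n\psi=a\psi_x-b\psi_p$ with polynomials $a(p),b(p)$, then $a=A_n$ and $b=B_n$.
\end{lemma}

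\begin{proof}
By Cramer's rule,
\begin{equation}\label{cramer}
aJ=L_p\,\pa_nM-M_p\,\pa_nL,\qquad bJ=L_x\,\pa_nM-M_x\,\pa_nL .
\end{equation}
The right-hand sides are $L_p\,\pa_nM|_\la=L^nL_p+O(1/p)$ and $L_x\,\pa_nM|_\la-\pa_nL\;\pa_xM|_\la=L^nL_x+O(1/p)$. Divide by $J=1+O(1/p)$ and take polynomial parts.
\end{proof}

By a \emph{holomorphic solution} of the hierarchy we mean a germ at $\bt=0$ for which $L-p$ and $M-\sum t_nL^n$ are holomorphic near $p=\infty$. We normalize it by $M|_{\bt=0}=0$. Nothing is lost, since one may translate the times and subtract a function of $L$ from $M$. Accordingly, \emph{Cauchy data} are functions $L_0(p,s)$, $M_0(p,s)$, holomorphic for large $p$ and $|s|<\delta$, with
\[
L_0=p+O(1/p),\qquad M_0=s+O(1/p),\qquad M_0(p,0)=0 .
\]
They are the values of $L,M$ at $\bt=(s,0,0,\dots)$. We put $J_0=\{L_0,M_0\}$.

\begin{lemma}\label{embed}
Every holomorphic solution of (\ref{MS}) near the origin with $v(0)=0$ comes from a holomorphic solution of (\ref{LS}) for $n=1,2$.
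\end{lemma}

\begin{proof}
By (\ref{MS}), the vector fields
\[
D_1=\pa_y-(p-v_x)\pa_x+u_x\pa_p,\qquad D_2=\pa_t-p\pa_y-(u-v_y)\pa_x+u_y\pa_p
\]
satisfy $[D_1,D_2]=-u_xD_1$. Put $\epsilon=1/p$. The fields $\epsilon D_1,\epsilon D_2$ are holomorphic at $\epsilon=0$ and equal $-\pa_x,-\pa_y$ there. So they span an integrable distribution transversal to the surface $x=y=0$. Let
\[
\ell_*=(p+u/p)^{-1},\qquad \tau_*=t+y\ell_*+x\ell_*^2+v\ell_*^3,
\]
and let $\ell,\tau$ be the first integrals which agree with $\ell_*,\tau_*$ on that surface.

Substitution shows that $\epsilon D_i\ell_*$ and $\epsilon D_i\tau_*$ are $O(\epsilon^4)$. If $\ell-\ell_*$ or $\tau-\tau_*$ had a leading term of order less than four in $\epsilon$, its coefficient would be independent of $x,y$ and zero at $x=y=0$. Hence both differences are $O(\epsilon^4)$. Thus $L=1/\ell$ and $M=\tau/\ell^2$ have the form (\ref{LM}) with $u_1=u$, $v_1=v$. They are annihilated by $D_1$ and $D_2+pD_1$, and Lemma \ref{recog} applies.
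\end{proof}

Next we solve the Cauchy problem, allowing infinitely many times. Throughout, $R$ is so large that the data in question are holomorphic for $|p|>R/4$, and $L_0-p$, $L_{0,p}-1$, $J_0-1$ are small there. Let $W$ be the Banach algebra of series $\sum_{n\in\mathbb Z}h_np^n$ with norm $\sum|h_n|R^n$, and let $W_+$ be its subalgebra of power series. Let $E$ be the Banach space of sequences $\bt$ with norm $\sum|t_n|(2R)^n$. Data are normed by the supremum of $|p|(|L_0-p|+|M_0-s|)$ over $|p|>R/4$, $|s|<\delta$.

\begin{lemma}\label{RH}
For small $\bt\in E$ there is a unique pair $\rho,\sigma\in W_+$ near $(p,0)$ such that the functions
\begin{equation}\label{patch}
L=L_0(\rho,\sigma),\qquad M=M_0(\rho,\sigma)\qquad(|p|=R)
\end{equation}
satisfy $L_+=p$ and $\big(M-\sum t_nL^n\big)_+=0$. The pair $(L,M)$ solves the hierarchy with the Cauchy data $(L_0,M_0)$. It depends holomorphically on $\bt$ and on the data.
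\end{lemma}

\begin{proof}
The expansions of $L_0,M_0$ in powers of $1/\rho$ and $\sigma$ converge in $W$, and so does $\sum t_nL^n$. The two equations are therefore holomorphic in $\rho,\sigma,\bt$ and the data. At $\bt=0$ they hold for $(\rho,\sigma)=(p,0)$. Their linearization is $h\mapsto(Gh)_+$, where $G(p)$ is the Jacobian matrix of $(L_0,M_0)$ at $s=0$. Both $G$ and $G^{-1}$ are holomorphic for $|p|\ge R$ and equal $I+O(1/p)$, so $h\mapsto(G^{-1}h)_+$ is the inverse operator. The implicit function theorem gives existence, uniqueness and holomorphic dependence. At $\bt=(s,0,\dots)$ the solution is $(\rho,\sigma)=(p,s)$, so the data are attained.

The functions $L-p$ and $V=M-\sum t_nL^n$ are holomorphic for $|p|>R$ and vanish at infinity. For small $\bt$, formula (\ref{patch}) and Morera's theorem continue them to $|p|>R/2$. Define $a,b$ by (\ref{cramer}). In the annulus $R/2<|p|<R$ the factor $J_0(\rho,\sigma)$ cancels, so $a,b$ are given by the same formulas with $\rho,\sigma$ in place of $L,M$. For small $\bt$ the bracket $\{\rho,\sigma\}$ has no zeros in $|p|\le3R/4$, and $J=L_p+\{L,V\}$ has none in $|p|\ge2R/3$. Hence $a,b$ are entire. At infinity they have at most poles, because the infinite sum in $M$ drops out of (\ref{cramer}). So they are polynomials, and Lemma \ref{recog} applies.
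\end{proof}

By uniqueness for the Cauchy problem, the germ of this solution in finitely many times does not depend on $R$, and every holomorphic solution is obtained in this way.

\medskip\noindent\textbf{Remark.} By (\ref{patch}), $L^mJ=(L_0^mJ_0)(\rho,\sigma)\,\{\rho,\sigma\}$. Hence the condition
\begin{equation}\label{red}
L^mJ=Z(p),\qquad Z\ \text{a monic polynomial of degree } m,
\end{equation}
holds at all times if it holds for the Cauchy data. We call it the \emph{$m$-th reduction}. By (\ref{fixed}) we have $\pa_nv_{m+1}=\res_p(L^mJA_n)$, so (\ref{red}) says that $v_{m+1}$ is constant along all flows. The case $m=0$ is the dKP hierarchy.

\section{Reductions on characteristic submanifolds}

Let $(\mL,\mM)$ be a solution of the GdKP hierarchy in the times $T_0,\dots,T_N$, which we call the \emph{seed}. Denote its coefficients by $U=U_1,U_2,\dots$, its Jacobian by $\mathcal J$, and the polynomials in (\ref{LS}) by $\mathcal A_n,\mathcal B_n$. The main case is a dKP seed, where $\mathcal J=1$ and $\mathcal A_n=\Omega_n'$. To a tangent vector $\xi=\sum\xi^n\,\pa/\pa T_n$ we attach the polynomials
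\[
\hat\xi(p)=\sum\xi^n\mathcal A_n(p),\qquad \check\xi(p)=\sum\xi^n\mathcal B_n(p).
\]
The map $\xi\mapsto\hat\xi$ identifies each tangent space with the polynomials of degree at most $N$. The equations of the seed give
\begin{equation}\label{xi}
\xi\psi=\hat\xi\,\psi_{T_0}-\check\xi\,\psi_p\quad(\psi=\mL,\mM),\qquad
\xi\mM|_\la=\hat\xi\,\mathcal J/\mL_p .
\end{equation}

A submanifold $\Sigma$ of codimension $m\geq1$ is called \emph{characteristic} if each of its tangent spaces consists of all $\xi$ for which $\hat\xi$ is divisible by some monic polynomial $Z$ of degree $m$. The polynomial $Z$ depends on the point and may have multiple roots. We assume $N\ge m+2$. The first theorem is formal in $p$ and holds for smooth as well as holomorphic solutions.

\begin{theorem}\label{restrict}
Let $\Sigma$ be characteristic of codimension $m$. Then $t_n=T_{m+n}$, $0\le n\le N-m$, are local coordinates on $\Sigma$, and
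\[
L=\mL|_\Sigma,\qquad M=\mL^{-m}\mM|_\Sigma
\]
solve the GdKP hierarchy in these times, with $J=L^{-m}Z\mathcal J$. In particular (\ref{main}) solves (\ref{MS}). A dKP seed gives a solution of the $m$-th reduction.
\end{theorem}

\begin{proof}
If $dT_m,\dots,dT_N$ vanish on a tangent vector $\xi$ of $\Sigma$, then $\hat\xi$ is a multiple of $Z$ of degree less than $m$, so $\xi=0$. Thus the $t_n$ are coordinates. The series $M$ has the form (\ref{LM}), with $v_j=T_{m-j}$ for $1\le j\le m$.

Let $\xi_n=\pa/\pa t_n$ on $\Sigma$. The polynomial $\hat\xi_n$ is monic of degree $m+n$. Hence $\hat\xi_0=Z$ and $\hat\xi_n=a_nZ$ with $a_n$ a polynomial. Eliminating $\psi_{T_0}$ from (\ref{xi}) gives
\[
\xi_n\psi=a_n\,\xi_0\psi-(\check\xi_n-a_n\check\xi_0)\,\psi_p .
\]
This holds for $\mL$ and $\mM$, hence also for $\mL^{-m}\mM$. By Lemma \ref{recog} it is (\ref{LS}). Finally, $J=L_p\,\xi_0M|_\la=L^{-m}Z\mathcal J$ by (\ref{fixed}) and (\ref{xi}).
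\end{proof}

For example, take a dKP seed and $m=1$, so that $Z=p-z$. We have
\[
\Omega_0'=1,\quad\Omega_1'=p,\quad\Omega_2'=p^2+U,\quad\Omega_3'=p^3+2Up+U_2 .
\]
The hypersurface $T_0=v(T_1,T_2,T_3)$ is characteristic exactly when $z=-v_x$ and
\[
v_y=-v_x^2-U,\qquad v_t=v_x^3+2Uv_x-U_2,
\]
where $U,U_2$ are evaluated at $(v,x,y,t)$. So any solution of this pair of first-order equations solves (\ref{MS}) together with $u=U(v,x,y,t)$.

To go in the opposite direction we compare two Riemann--Hilbert problems.

\begin{lemma}\label{compare}
Let $(\mL,\mM)(p;T)$ and $(L,M)(p;\bt)$ be the solutions of Lemma \ref{RH} with Cauchy data $(f,g)$ and $(L_0,M_0)$. Let $P(p,s)$, $Y(p,s)$ be holomorphic for $|p|<5R$ and small $s$, with $P(p,0)=p$ and $Y(p,0)=0$. Suppose that $f(P,Y)=L_0$ near $|p|=R$, and put $K_0=g(P,Y)$. Then for small $\bt=(t_0,\dots,t_k)$ there is a holomorphic map $T(\bt)\in E$ with $T(0)=0$ and
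\begin{equation}\label{same}
\mL(p;T(\bt))=L,\qquad \mM(p;T(\bt))=K_0(\rho,\sigma).
\end{equation}
If moreover $K_0=L_0^mM_0$, then $T(\bt)=(v_m,\dots,v_1,t_0,\dots,t_k)$ parametrizes a characteristic submanifold, and $(L,M)$ is the solution attached to it by Theorem \ref{restrict}.
\end{lemma}

\begin{proof}
Construct $(L,M)$ on the circle of radius $4R$. Then $\rho,\sigma$ are holomorphic for $|p|<4R$. So are $\tilde\rho=P(\rho,\sigma)$ and $\tilde\sigma=Y(\rho,\sigma)$, which tend to $p$ and $0$ as $\bt\to0$. On $R/2<|p|<4R$ we have
\[
L=f(\tilde\rho,\tilde\sigma),\qquad K:=K_0(\rho,\sigma)=g(\tilde\rho,\tilde\sigma).
\]
As a function of $\la=L$, $K$ is holomorphic in $3R/4<|\la|<3R$, and it tends to $g(p,0)=0$ as $\bt\to0$. Let $T_n(\bt)$, $n\ge0$, be its Laurent coefficients there. By Cauchy's estimates $T(\bt)$ is a small element of $E$. The difference $K-\sum_{n\ge0}T_nL^n$ is holomorphic for $|p|\ge R$ and vanishes at infinity. Thus $(\tilde\rho,\tilde\sigma)$ solves the problem of Lemma \ref{RH} for the data $(f,g)$ and the times $T(\bt)$. Uniqueness gives (\ref{same}).

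If $K_0=L_0^mM_0$, then $K=L^mM$, whose coefficients are as stated. Put $\xi_n=\pa T/\pa t_n$. By (\ref{fixed}), $\xi_n\mM|_\la=A_n\,\xi_0\mM|_\la$. So (\ref{xi}) gives $\hat\xi_n=A_n\hat\xi_0$, where $\hat\xi_0$ is monic of degree $m$. The submanifold is therefore characteristic.
\end{proof}

\begin{theorem}\label{converse}
A holomorphic solution of the GdKP hierarchy belongs to the $m$-th reduction, $m\ge1$, if and only if it is obtained by Theorem \ref{restrict} from a holomorphic solution of the dKP hierarchy and a characteristic submanifold of codimension $m$.
\end{theorem}

\begin{proof}
Sufficiency is part of Theorem \ref{restrict}. Conversely, let $L_0^mJ_0=Z(p,s)$ be a polynomial in $p$, and put
\[
P=p,\qquad Y(p,s)=\int_0^sZ(p,s')\,ds' .
\]
These functions are entire in $p$. Near $p=\infty$ we have $p^{-m}Y=s\,(1+O(1/p))$, which can be inverted as $s(p,Y)=Yp^{-m}(1+O(1/p))$. Define
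\[
f(p,Y)=L_0\big(p,s(p,Y)\big),\qquad g(p,Y)=(L_0^mM_0)\big(p,s(p,Y)\big).
\]
Then $f=p+O(1/p)$. Since $M_0=s\,(1+O(1/p))$, we also have $g=Y(1+O(1/p))$. So $(f,g)$ are Cauchy data.

The maps $(p,s)\mapsto(L_0,L_0^mM_0)$ and $(p,s)\mapsto(p,Y)$ have the same Jacobian $Z$. Hence $\{f,g\}=1$, and by the Remark in section 2 the solution with data $(f,g)$ is a dKP solution. Now apply Lemma \ref{compare}.
\end{proof}

\noindent\textbf{Remark.} For $m=1$ the function $Q=(\pa_xM|_\la)^{-1}$ equals $LL_p/(p-z)$. The ansatz of \cite{CC} is $Q=p/(p-z)$, where our $z$ is their $v$. The two agree through the order $p^{-2}$, which is all that the $y$- and $t$-flows involve. Both give
\[
\pa_nL=A_nL_x-B_nL_p,\qquad \pa_nz=A_n(z)z_x+B_n(z)\qquad(n=1,2),
\]
with $A_1=p+z$ and $A_2=p^2+zp+2u+z^2$. A holomorphic solution of these equations is determined by its values at $y=t=0$. Hence every holomorphic solution of the systems of \cite{CC} belongs to the first reduction, and Theorem \ref{converse} applies to it. In particular it extends to all higher flows, in agreement with \cite{PCC}.

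\section{Hodograph solutions}

It remains to find the characteristic submanifolds of a given seed. In this section $\mM(\la;T)$ denotes $\mM$ as a function of $\la$. Choose holomorphic functions $\gamma_0,\dots,\gamma_{m-1}$ vanishing at $0$, and consider the curve
\[
\gamma(s)=\big(\gamma_0(s),\dots,\gamma_{m-1}(s),s,0,\dots,0\big).
\]
Let $Z_0$ be the polynomial attached to $\gamma'(0)$. It is monic of degree $m$, and we take $R$ large compared with its roots. By (\ref{xi}), the scalar equation
\begin{equation}\label{sigma}
\mM\big(\la;\gamma(\sigma)\big)=\mM(\la;T),\qquad \la=\mL(p;T),
\end{equation}
has a unique small solution $\sigma(p;T)$ for $|p|=R$ and small $T$.

\begin{theorem}\label{hodo}
For any holomorphic seed, the $m$ hodograph equations
\begin{equation}\label{moments}
\oint_{|p|=R}p^k\,\sigma(p;T)\,dp=0,\qquad k=0,\dots,m-1,
\end{equation}
determine $T_0,\dots,T_{m-1}$ as holomorphic functions of $T_m,\dots,T_N$ near the origin. Their graph is the unique holomorphic characteristic submanifold of codimension $m$ containing $\gamma$. Every such submanifold through the origin arises from some $\gamma$.
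\end{theorem}

\begin{proof}
The functions $L_0=\mL(p;\gamma(s))$ and $M_0=(\mL^{-m}\mM)(p;\gamma(s))$ are Cauchy data. Let $(f,g)$ be the Cauchy data of the seed. Represent the seed by Lemma \ref{RH} on the circle of radius $6R$, and let $P,Y$ be its inner functions at $T=\gamma(s)$. Then $f(P,Y)=L_0$ and $g(P,Y)=L_0^mM_0$. Lemma \ref{compare} gives a characteristic submanifold $\Sigma$ containing $\gamma$.

By (\ref{same}), the inner function $\sigma$ of the solution with data $(L_0,M_0)$ satisfies (\ref{sigma}) at $T=T(\bt)$. It is holomorphic in the disc, so (\ref{moments}) holds on $\Sigma$.

Differentiating (\ref{sigma}) at $T=0$ and using (\ref{xi}), we get $\xi\sigma=\hat\xi/Z_0$. If $\hat\xi\neq0$ has degree $d<m$, then $\oint p^{m-1-d}\hat\xi\,dp/Z_0\ne0$. So the Jacobian of (\ref{moments}) with respect to $T_0,\dots,T_{m-1}$ is nondegenerate. Hence (\ref{moments}) defines a graph, which must be $\Sigma$.

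Finally, any characteristic submanifold through the origin is a graph over $T_m,\dots,T_N$. It therefore meets $T_{m+1}=\dots=T_N=0$ in a curve $\gamma$ as above. The solution attached to it by Theorem \ref{restrict} has the data $(L_0,M_0)$. These determine $v_1,\dots,v_m$, and hence the graph.
\end{proof}

No genericity is assumed here: the roots of $Z$ may collide with each other or with critical points of $\mL$. For distinct roots there is a simpler construction, which is also valid for smooth solutions.

Take a dKP seed. Call $S(\la;T)$ an \emph{action} if
\[
\pa S/\pa T_n=\Omega_n(z)\quad(0\le n\le N),\qquad z=\pa S/\pa T_0,\qquad z_\la\ne0 .
\]
Any branch $z(\la;T)$ of the inverse of $\mL$ gives an action by a quadrature \cite{TT}. An arbitrary function of $\la$ may be added to $S$.

\begin{proposition}\label{caustic}
Let $S_1,\dots,S_m$ be actions. Consider the intersection of their caustics,
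\begin{equation}\label{caus}
\pa_\la S_j(\la_j;T)=\pa_\la^2S_j(\la_j;T)=0,\qquad j=1,\dots,m .
\end{equation}
Near a solution at which $\pa_\la^3S_j\ne0$ and the values $z_j=z_j(\la_j;T)$ are distinct, eliminating the $\la_j$ gives a characteristic submanifold with $Z=\prod(p-z_j)$.
\end{proposition}

\begin{proof}
The second equation defines $\la_j(T)$. The function $\phi_j=\pa_\la S_j(\la_j(T);T)$ then satisfies $\xi\phi_j=\hat\xi(z_j)\,\pa_\la z_j$. So the $d\phi_j$ are independent, and their common kernel consists of the $\xi$ with $Z\mid\hat\xi$.
\end{proof}

We now take as seed a hydrodynamic reduction $\mL=\Lambda(p;r^1,\dots,r^d)$ of the dKP hierarchy. Let $q_i$ be the critical points of $\Lambda$ and $r^i$ the Riemann invariants. We recall the following from \cite{KG,Ts,MMM}. If $W_i$ are the characteristic speeds of a commuting flow, then the equations $\sum_nT_n\Omega_n'(q_i)=W_i$ define a dKP solution wherever they are nondegenerate. At fixed $\la$,
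\[
d\Omega_n=\sum_i\Omega_n'(q_i)\frac{\pa p}{\pa r^i}\,dr^i,\qquad
\sum_iW_i\frac{\pa p}{\pa r^i}\,dr^i=d\Theta
\]
for some function $\Theta$, determined up to a function of $\la$. It follows that $S=\sum T_n\Omega_n-\Theta$ is an action.

Let $m=1$ and $N=3$, and regard $\Theta$ as a function of $p$ and the $r^i$. By (\ref{main}), $\sum T_n\Omega_n'$ is the cubic
\[
h(p)=v+xp+y(p^2+u)+t(p^3+2up+u_2).
\]
Where $\Lambda_p(z)\ne0$, the hodograph equations of the seed and (\ref{caus}) combine to
\begin{equation}\label{interp}
h(q_i)=W_i,\qquad h(z)=\Theta_p(z),\qquad h'(z)=\Theta_{pp}(z).
\end{equation}
These equations are \emph{linear} in $v,x,y,t$. They give a solution of (\ref{MS}) wherever the seed is nondegenerate and $h''(z)\ne\Theta_{ppp}(z)$.

\paragraph{(I) dKdV type.}
Here $\Lambda^2=p^2+2u$, $u_2=0$ and $q_1=0$. Take $W_1=0$ and $\Theta_p=p\,G(\Lambda^2)$, with $G$ an arbitrary function. With $\eta=z^2+2u$, equations (\ref{interp}) give
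\[
x+t\eta+\frac{y^2}{2(G'(\eta)-t)}=G(\eta),\qquad
u=\frac\eta2-\frac{y^2}{8(G'(\eta)-t)^2},\qquad v=-yu .
\]
The choice $G(\eta)=\eta$ is the rational solution found in \cite{CC}.

\paragraph{(II) dBoussinesq, Zakharov and waterbag types.}
Now $d=2$, and $q_1,q_2$ are the roots of a quadratic $C(p)=p^2-c_1p+c_2$:
\[
\begin{array}{ll}
\Lambda^3=p^3+3up+3u_2, & C=p^2+u,\\[2pt]
\Lambda=p+u/(p-w), & C=(p-w)^2-u,\\[2pt]
\Lambda=p+\varepsilon\log\dfrac{p-a}{p-b},\quad u=\varepsilon(b-a),\qquad & C=(p-a)(p-b)-u .
\end{array}
\]
Equations (\ref{interp}) make $h$ the Hermite interpolation polynomial at the nodes $q_1,q_2,z,z$. So $x,y,t,u,v$ are explicit functions of $r^1,r^2,z$. They involve three arbitrary functions of one variable, two in $W_1,W_2$ and one in $\Theta$.

The choice $\Theta=\Omega_K$, $W_i=\Omega_K'(q_i)$ gives polynomial solutions of arbitrarily high weight by a single division:
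\[
h(p)\equiv\Omega_K'(p)\pmod{C(p)(p-z)^2},\qquad K\ge4 .
\]
For instance, $\Omega_4'=p^4+3up^2+2u_2p+u_3+2u^2$ yields
\[
\begin{aligned}
t&=c_1+2z, & x&=2u_2+2c_2z+c_1z^2-2ut,\\
y&=3u-c_2-2c_1z-z^2,\qquad & v&=u_3+2u^2-c_2z^2-uy-u_2t .
\end{aligned}
\]
Up to a constant factor in $\Theta$, these are the lowest solutions computed in \cite{CC} for all three reductions. They also include the field $v$, with no further integration.

\section{The general solution}

We return to an arbitrary holomorphic solution $(u,v)$ of (\ref{MS}). Adding a constant to $v$, we may assume $v(0)=0$. Let $(L_0,M_0)$ be Cauchy data provided by Lemma \ref{embed}, and let $p(\la,s)$ be the inverse of $L_0$. Put
\[
f=L_0,\qquad g=\int_0^sp_\la(\la,s')\,ds' .
\]
Then $\{f,g\}=1$, so Lemma \ref{RH} gives a dKP solution $(\mL,\mM)$ defined for small $T\in E$. Since $g=s+O(1/\la)$, the relation $M_0=F(L_0,g)$ defines a holomorphic function $F(\la,\mu)$ for large $\la$ and small $\mu$.

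\begin{theorem}\label{general}
With $\bt=(x,y,t,0,0,\dots)$, the hodograph equations
\begin{equation}\label{infinite}
\frac1{2\pi i}\oint_{|\la|=3R/2}F\big(\la,\mM(\la;T)\big)\,\frac{d\la}{\la^{n+1}}=t_n,\qquad n\ge0,
\end{equation}
have a unique holomorphic solution germ $T(x,y,t)\in E$ with $T(0)=0$, and
\[
u=U(T),\qquad v=\frac1{2\pi i}\oint_{|\la|=3R/2}F\big(\la,\mM(\la;T)\big)\,d\la .
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{compare} with $P=p$ and $Y=s$. It gives $T(\bt)$ with $L=\mL(p;T)$, so $u=U(T)$. It also gives
\[
M=M_0(\rho,\sigma)=F\big(L,g(\rho,\sigma)\big)=F\big(\la,\mM(\la;T)\big).
\]
Comparing Laurent coefficients with (\ref{LM}) yields (\ref{infinite}) and the formula for $v$.

For uniqueness, note that $F_\mu(\la,0)=J_0|_{s=0}$. The linearization of (\ref{infinite}) at $T=0$ therefore sends $\xi$ to the nonnegative part of $J_0\sum\xi^n\la^n$. This map is injective, because $1/J_0$ is holomorphic on and outside the contour, including infinity. If two solutions differed, the lowest Taylor term of their difference would lie in its kernel.
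\end{proof}

Finitely many dKP times already suffice to any prescribed accuracy.

\begin{theorem}\label{approx}
For every $\theta\in(0,1)$ there are a neighbourhood $D$ of the origin in $\mathbb C^3$, a constant $c$, and solutions $(u^{(m)},v^{(m)})$ of the $m$-th reduction on $D$, for all large $m$, such that
\[
\sup_D\big(|u-u^{(m)}|+|v-v^{(m)}|\big)\le c\,\theta^m .
\]
The Taylor series of $(u,v)$ and $(u^{(m)},v^{(m)})$ at the origin agree up to degree $(m-2)/2$. Near each point of $D$, $(u^{(m)},v^{(m)})$ is given by (\ref{main}) and (\ref{moments}) for a dKP solution with $m+3$ times.
\end{theorem}

\begin{proof}
Keep $L_0$. Put $Z_m=(L_0^mJ_0)_+$ and
\[
M_0^{(m)}=\la^{-m}\int_0^sZ_m\big(p(\la,s'),s'\big)\,p_\la(\la,s')\,ds' .
\]
These data satisfy (\ref{red}). Since $M_0=\int_0^sJ_0\,p_\la\,ds'$,
\begin{equation}\label{diff}
M_0-M_0^{(m)}=\la^{-m}\int_0^s(L_0^mJ_0)_-\,p_\la\,ds' .
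\end{equation}

Fix $r$ so large that, for $|s|<\delta$, we have $|L_0|\le2r$ on $|p|=r$, and $|p(\la,s)|\ge2r$, $|p_\la|\le2$ for $|\la|>3r$. Cauchy's formula on $|p|=r$ gives $|(L_0^mJ_0)_-|\le c_1(2r)^m/|p|$ for $|p|\ge2r$. Hence (\ref{diff}) is bounded by $c_2(2r/|\la|)^m/|\la|$ for $|\la|>3r$.

Choose $R\ge15r/\theta$ so large that $|p|>R/4$ implies $|\la|>R/5$. The two sets of data then differ by at most $c_3\theta^m$ in the norm of Lemma \ref{RH}. By that lemma, the solutions for large $m$ exist on a fixed neighbourhood $D$ and depend on the data in a Lipschitz way. The fields $u$ and $v$ are the coefficients of $p^{-1}$ in $L$ and in $M-\sum t_nL^n$, so the estimate follows.

By (\ref{diff}), the two sets of data have the same $u_k$ for all $k$ and the same $v_k$ for $k\le m$. The derivatives $\pa_x^i\pa_y^j\pa_t^lu$ and $\pa_x^i\pa_y^j\pa_t^lv$ are differential polynomials of weight at most $j+2l+2$. So they agree at $y=t=0$ when $j+2l+2\le m$. The last assertion follows from Theorems \ref{converse} and \ref{hodo}, after a translation of the times.
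\end{proof}

\section{Concluding remarks}

The dKP hierarchy is by definition a special case of the GdKP hierarchy. We have seen that, locally, it also contains every holomorphic solution of the GdKP equation. The reduction in which $v_{m+1}$ is constant is the dKP hierarchy on characteristic submanifolds, with the times shifted by $m$, and it is solved by $m$ hodograph equations over a dKP solution. By uniqueness, real Cauchy data give real solutions, so the results also hold in the real-analytic setting.

Two limitations should be stated. The formulas are only as explicit as the dKP seed, and Theorems \ref{converse}--\ref{approx} are local and use analyticity. Also, the finite construction covers only positive integer exponents in Bogdanov's ansatz. This leaves the following question:
\begin{itemize}
\item Is there a finite system of hodograph equations when $J$ has poles or branch points, perhaps with a Whitham hierarchy with several punctures in place of the dKP hierarchy?
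\end{itemize}

\end{document}
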